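# The sharp range of local dispersion for the Schrödinger equation on Heisenberg and Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahouri and Gallagher proved that, on the Heisenberg group $\mathbb H^d$, solutions of the Schrödinger equation with compactly supported data decay like $|t|^{-Q/2}$ in balls of radius $\kappa|t|^{1/2}$, where $\kappa<\sqrt{4d}$. We prove the same estimate in the unbounded region $|s|/|t|\lesssim(1+|Y|^2/|t|)^{\beta}$, outside neighbourhoods of the singular points of the kernel. For $d\ge2$ it holds if and only if $\beta\le 3d/(3d-1)$. For the mean square in time, the same threshold is exact for every $d\ge1$. We also prove that a Carnot group satisfies a local dispersive estimate if and only if its step is at most two, and in step two we find the optimal $\kappa$.

## 1. Introduction

Let $G$ be a Carnot group of step $r$ with Lie algebra $\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$, dilations $\delta_\nu$ and homogeneous dimension $Q$. Fix a basis $(X_j)$ of $\mathfrak g_1$, regarded as left-invariant vector fields, and put
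$$\nabla=(X_j),\qquad \mathcal L=-\sum X_j^2,\qquad U(t)f=e^{it\mathcal L}f=f*S_t .$$
The unitary group $U(t)$ commutes with left translations, and
$$U(-t)f=\overline{U(t)\bar f},\qquad U(t)(f\circ\delta_\nu)=(U(\nu^2t)f)\circ\delta_\nu. \tag{1}$$

Let $\rho$ be a gauge, that is, a continuous function, homogeneous of degree one and positive off the origin. Put $\mathcal B(R)=\{\rho<R\}$. We say that the *local dispersive estimate* $(\mathrm{LD}_\kappa)$ holds if there is $C$ such that
$$\|U(t)f\|_{L^p(\mathcal B(\kappa|t|^{1/2}))}\le \big(C|t|^{-Q/2}\big)^{1-2/p}\|f\|_{p'}$$
whenever $2\le p\le\infty$, $f\in C_c^\infty(\mathcal B(R))$ and $|t|\ge CR^2$. Centring at the origin is no restriction, by left invariance.

On $\mathbb H^d=\mathbb R^{2d}\times\mathbb R$ we use the conventions of [BG]. For $1\le j\le d$,
$$X_j=\partial_{Y_j}+2Y_{j+d}\partial_s,\qquad X_{j+d}=\partial_{Y_{j+d}}-2Y_j\partial_s .$$
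Here $Q=2d+2$, the gauge is $\rho(Y,s)=(|Y|^4+s^2)^{1/4}$, and $\operatorname{dist}(w,w')=\rho(w^{-1}w')$ is a distance.

### Known results

There is no global dispersive estimate on $\mathbb H^d$ (Bahouri, Gérard and Xu [BGX]). The main theorem of Bahouri and Gallagher [BG] is that $(\mathrm{LD}_\kappa)$ holds on $\mathbb H^d$ for $\kappa<\sqrt{4d}$. It rests on a formula for $S_t$ in the strip $|s|<4d|t|$. See [GMS] for the Grushin operator.

Sikora and Zienkiewicz [SZ] had shown that $S_t$ is smooth outside
$$\Sigma_t=\{(0,\pm4(2\ell+d)t):\ \ell=0,1,2,\dots\},$$
with a Calderón–Zygmund singularity at each point of $\Sigma_t$. By scaling, this gives $|S_t|\le C|t|^{-Q/2}$ on the dilates of any compact set avoiding $\Sigma_1$, with a constant depending on that set.

Estimates of other kinds are known in step two. These include frequency-localized dispersive estimates with slower decay [DH, BFG], mixed-norm Strichartz estimates [BBG, BF], and weighted $L^2$ estimates on $\mathbb H^d$ [FMRS]. In higher step, Benedetto [Be] found obstructions to smoothing and Strichartz estimates on the Engel group.

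### New results

On $\mathbb H^d$, put
$$\beta_d=\frac{3d}{3d-1},\qquad \Omega_t(\beta,M)=\Big\{(Y,s):\ \frac{|s|}{|t|}\le M\Big(1+\frac{|Y|^2}{|t|}\Big)^{\beta}\Big\}.$$

**Theorem 1.** *Let $\kappa\ge1$, $M>0$, $0<\varepsilon\le1$ and $0<R\le\kappa|t|^{1/2}$. Let $f\in L^2(\mathbb H^d)$ be supported in $\mathcal B(R)$, let $2\le p\le\infty$, and put*
$$\mathcal E_t=\{w:\ \operatorname{dist}(w,\Sigma_t)\ge R+\varepsilon|t|^{1/2}\}.$$

*(a) One has*
$$\|U(t)f\|_{L^p(\mathcal E_t\cap\mathcal B(\kappa|t|^{1/2}))}\le\big(C_d\,\kappa^{Q-2}\varepsilon^{-Q}|t|^{-Q/2}\big)^{1-2/p}\|f\|_{p'}.$$
*For $p=\infty$, large $\kappa$ and small $\varepsilon$, the factor $\kappa^{Q-2}\varepsilon^{-Q}$ is optimal.*

*(b) Suppose that $d\ge2$ and $\beta\le\beta_d$, or that $d=1$ and $\beta\le4/3$. Then, with $C=C(d,\kappa,\varepsilon,M)$,*
$$\|U(t)f\|_{L^p(\mathcal E_t\cap\Omega_t(\beta,M))}\le\big(C|t|^{-Q/2}\big)^{1-2/p}\|f\|_{p'}.$$

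*(c) For every $d\ge1$ and every $w=(Y,s)\in\Omega_t(\beta_d,M)$ with $|Y|\ge R+\varepsilon|t|^{1/2}$,*
$$\Big(\int_1^2|U(\nu t)f(w)|^2\,d\nu\Big)^{1/2}\le C(d,\kappa,\varepsilon,M)\,|t|^{-Q/2}\|f\|_1 .$$

*(d) For every $d\ge1$ and all fixed $t,R,\varepsilon$, the estimate in (b) with $p=\infty$ and the estimate in (c) both fail on $\Omega_t(\beta,M)$ if $\beta>\beta_d$. They fail even for $\beta=\beta_d$ if $M$ is replaced by any function of $|Y|$ tending to infinity.*

Part (a), with an unspecified constant, follows from [SZ]. The main new statements are (b), (c) and (d). One case is left open: the fixed-time estimate (b) for $d=1$ and $4/3<\beta\le3/2$.

The second theorem determines the groups to which the result of [BG] extends. In step two, use exponential coordinates $(x,z)\in\mathfrak g_1\oplus\mathfrak g_2$ and declare $(X_j)$ orthonormal. For $\tau\in\mathfrak g_2^*$ and $z\in\mathfrak g_2$ define
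$$\langle J_\tau x,x'\rangle=\tau([x,x']),\qquad \|\tau\|=\tfrac12\operatorname{tr}|J_\tau|,\qquad \|z\|_*=\max_{\|\tau\|=1}\tau(z),$$
where $|J_\tau|=(-J_\tau^2)^{1/2}$. Both $\|\cdot\|$ and $\|\cdot\|_*$ are norms, because $\tau\mapsto J_\tau$ is injective.

**Theorem 2.** *A Carnot group satisfies $(\mathrm{LD}_\kappa)$ for some $\kappa>0$ if and only if $r\le2$. More precisely:*

*(a) Let $r=2$ and suppose $\rho(x,z)\ge\rho(0,z)$. Then $(\mathrm{LD}_\kappa)$ holds if and only if*
$$\kappa<\kappa_*:=\min_{\|z\|_*=1}\rho(0,z).$$

*(b) Let $r\ge3$, $t\ne0$ and $1\le p<q\le\infty$, and let $O\subset G$ be any nonempty open set. There is no constant $C$ such that*
$$\|U(t)f\|_{L^q(O)}\le C\|f\|_p\qquad\text{for all } f\in C_c^\infty(O).$$

The first sentence follows from (a) and (b), since step one is Euclidean and all gauges are equivalent. On $\mathbb H^d$ one has $\|s\|_*=|s|/4d$, so $\kappa_*=\sqrt{4d}$. The sufficiency in (a) follows the method of [BG]. Part (b) needs a different argument, which uses no formula for the kernel.

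**Conventions.** In Sections 2–4, implicit constants and the constants $c,C>0$ depend only on $d$, unless stated otherwise.

Let $h_\zeta$ be the kernel of $e^{-\zeta\mathcal L}$. As a distribution, $h_\zeta$ is holomorphic for $\operatorname{Re}\zeta>0$ and continuous for $\operatorname{Re}\zeta\ge0$, and $h_{-it}=S_t$. This follows from the spectral theorem, since evaluation at a point is continuous on the domain of a high power of $\mathcal L$.

## 2. The kernel on $\mathbb H^d$

### 2.1. A series

The expansion in this subsection is known; compare [St, SZ]. Let $L_\ell=L_\ell^{(d-1)}$ be the Laguerre polynomials, so that
$$\sum_{\ell\ge0}u^\ell e^{-z/2}L_\ell(z)=(1-u)^{-d}\exp\Big(-\frac z2\,\frac{1+u}{1-u}\Big),\qquad |u|<1. \tag{2}$$
For $\operatorname{Re}\xi>0$ one has the classical formula
$$\int_0^\infty\tau^{d-1}e^{-\xi\tau}L_\ell(\eta\tau)\,d\tau=\frac{(\ell+d-1)!}{\ell!}\frac{(\xi-\eta)^\ell}{\xi^{\ell+d}}.$$
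Differentiating in $\xi$ gives
$$\int_0^\infty\tau^de^{-\xi\tau}L_\ell(\eta\tau)\,d\tau=T_\ell(\xi,\eta):=\frac{(\ell+d-1)!}{\ell!}\,\frac{d(\xi-\eta)^\ell-\ell\eta(\xi-\eta)^{\ell-1}}{\xi^{\ell+d+1}} .$$
The rational function $T_\ell$ is homogeneous of degree $-d-1$, and
$$|T_\ell(\xi,\eta)|\lesssim\frac{(1+\ell)^{d-1}}{|\xi|^{d+1}}+\frac{(1+\ell)^d|\eta|}{|\xi|^{d+2}}\qquad\text{if }|\xi-\eta|\le|\xi|. \tag{3}$$

For $\operatorname{Re}\zeta>0$, the spectral formula for the heat kernel [BG, §§2–4] reads
$$\begin{aligned}h_\zeta(Y,s)&=\frac{2^{d-1}}{\pi^{d+1}}\sum_\ell\int_{\mathbb R}e^{is\lambda-4\zeta(2\ell+d)|\lambda|-|\lambda||Y|^2}L_\ell(2|\lambda||Y|^2)\,|\lambda|^d\,d\lambda\\&=\frac{2^{d-1}}{\pi^{d+1}}\sum_{\pm}\sum_\ell T_\ell\big(4\zeta(2\ell+d)+|Y|^2\pm is,\ 2|Y|^2\big).\end{aligned}$$
Fix $t>0$, take $\operatorname{Im}\zeta=-t$, and let $\operatorname{Re}\zeta\downarrow0$. By (3), the terms are uniformly $O((1+\ell)^{-2})$ on compact sets avoiding $\Sigma_t$. Hence $S_t$ is continuous off $\Sigma_t$, and there
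$$S_t(Y,s)=\frac{K(a,b)}{2(-4\pi it)^{d+1}},\qquad a=\frac{|Y|^2}{4t},\quad b=\frac{|s|}{4t}, \tag{4}$$
where
$$K(a,b)=I(a,b)+I(a,-b),\qquad I(a,b)=2^d\sum_\ell T_\ell(\xi_\ell,2ia),\qquad \xi_\ell=2\ell+d-b+ia .$$
For $a,b\ge0$ put
$$\Delta=\min_\ell|\xi_\ell|=\frac{\operatorname{dist}((Y,s),\Sigma_t)^2}{4t}.$$
Note that $\Delta\ge a$.

Theorem 1 will follow from the next result.

**Theorem 3.**

*(i) If $\Delta>0$, then $|K(a,b)|\lesssim(1+1/\Delta)(1+b/\Delta)^d$. If $b\in\{d,d+2,\dots\}$ and $0<a\le c$, then $|K(a,b)|\gtrsim b^da^{-d-1}$.*

*(ii) If $N\ge1$ and $B\ge\max(N,2)$, then*
$$|K(B/N,B)|\lesssim1+N^dB^{-1/3}+N^{d+1}B^{-1/2}.$$

*(iii) Under the same assumptions,*
$$\Big(\frac1B\int_B^{2B}|K(b/N,b)|^2\,db\Big)^{1/2}\lesssim1+N^dB^{-1/3}+N^{d+1/2}B^{-1/2}.$$

*(iv) If $N$ is a sufficiently large root of $\tan N=N$ and $B\ge N^2$, then*
$$\frac1B\int_B^{2B}|K(b/N,b)|\,db\ge cN^dB^{-1/3}-C .$$

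**Proof of (i).** We have $\xi_\ell-2ia=\overline{\xi_\ell}$, so (3) applies. Also $1+\ell\le2\ell+d\le b+|\xi_\ell|$, so $(1+\ell)/|\xi_\ell|\le1+b/\Delta$. In particular $1/\Delta\le1+b/\Delta$. Using $\sum_\ell|\xi_\ell|^{-2}\lesssim\Delta^{-1}+\Delta^{-2}$ and $a\le\Delta$, we get
$$|I(a,b)|\lesssim\Big[(1+b/\Delta)^{d-1}+a(1+b/\Delta)^d\Big](\Delta^{-1}+\Delta^{-2})\lesssim(1+1/\Delta)(1+b/\Delta)^d .$$
The majorant (3) for $I(a,-b)$ is at most the one for $I(a,0)$, and $\Delta\ge1$ when $b=0$. Therefore
$$|I(a,-b)|\lesssim1\qquad(a,b\ge0). \tag{5}$$
This proves the upper bound.

Now let $b=2\ell_0+d$ and $0<a\le1$. The term $\ell_0$ of $I(a,b)$ has modulus
$$2^d\frac{(\ell_0+d-1)!}{\ell_0!}(2\ell_0+d)\,a^{-d-1}\asymp b^da^{-d-1}.$$
The other terms have $|\xi_\ell|\ge2|\ell-\ell_0|\ge2$, so by the same estimates they sum to $O(b^d)$. The lower bound follows for small $a$. ∎

### 2.2. A contour integral

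For $y>0$, let $\Gamma_y$ be the segment $[0,iy]$ followed by the ray $iy+[0,\infty)$.

**Lemma 4.** *For $a>0$, $b\in\mathbb R$ and $y>0$,*
$$iI(a,b)=\int_{\Gamma_y}\Big(\frac\theta{\sin\theta}\Big)^de^{-i(b\theta+a\theta\cot\theta)}\,d\theta .$$

*Proof.* Put $\tau=-i\theta$. By (2) with $u=e^{-2\tau}$ and $z=2ia\tau$, the integrand equals
$$\sum_\ell(2\tau)^de^{-\xi_\ell\tau}L_\ell(2ia\tau).$$
Each term is a polynomial times $e^{-\xi_\ell\tau}$, and this exponential decays like $e^{-a\operatorname{Re}\theta}$ along the ray. Thus $\int\tau^ke^{-\xi_\ell\tau}d\tau=k!\,\xi_\ell^{-k-1}$ along the path, and the $\ell$-th term has $d\tau$-integral $2^dT_\ell(\xi_\ell,2ia)$.

It remains to justify termwise integration. Constants here may depend on $a,b,y$. On the segment, $0<\tau\le y$ and $|L_\ell(2ia\tau)|\le L_\ell(-2a\tau)$. By (2), the sum of the moduli is at most
$$C\tau^d(1-e^{-2\tau})^{-d}\exp\big(2a\tau/(e^{2\tau}-1)\big),$$
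which is bounded.

On the ray $\theta=x+iy$ we have $z=2a\theta$. Apply Cauchy's estimate to (2) on the circle $|u|=e^{-y}$, where $(1+u)/(1-u)$ stays in a compact subset of the right half-plane. It gives $|e^{-z/2}L_\ell(z)|\le Ce^{\ell y-cx}$. So the $\ell$-th term is $O(e^{-\ell y-cx})$. ∎

## 3. Upper bounds: proof of Theorem 3(ii) and (iii)

We split the contour integral into periods of $\cot\theta$. A similar splitting is used for the wave equation in [MS].

### 3.1. One period

Let
$$\mu(x)=-(x\cot x)'=\frac{x}{\sin^2x}-\cot x.$$
This is the function that parametrizes the geodesics of $\mathbb H^d$ [G, BGG]. For $x\ge2$,
$$\mu'(x)=\frac{2(1-x\cot x)}{\sin^2x},\qquad \mu''(x)=\frac{2(x+3x\cot^2x-3\cot x)}{\sin^2x}\ge2\Big(x-\frac3{4x}\Big)\ge x. \tag{6}$$
For $j\ge0$ let $V_j=(j\pi,(j+1)\pi)\cap[2,\infty)$ and $m_j=\min_{V_j}\mu$. For $j\ge1$ the minimum is attained where $\tan x=x$, and at that point $\mu(x)=x$. Also $m_0=\mu(2)\in(0,\pi)$. So $m_j\in[j\pi,(j+1)\pi]$ for all $j$.

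**Lemma 5.** *For $a,N>0$ and every compact interval $J\subset V_j$,*
$$\Big|\int_Je^{-ia(Nx+x\cot x)}dx\Big|\lesssim\omega_j(a):=\min\Big\{(a(j+1))^{-1/3},\ a^{-1/2}\big((j+1)|N-m_j|\big)^{-1/4}\Big\}.$$

*Proof.* Put $k=j+1$ and $D=|N-m_j|$. By (6), $\mu''\ge k$ on $V_j$. Taylor's formula then gives $m_j\ge\mu(x)-\mu'(x)^2/2k$, that is,
$$|\mu'|\ge\sqrt{2k(\mu-m_j)}.$$
The function $\mu$ has at most two monotone branches on $V_j$. Hence, for $\eta>0$,
$$|\{x\in V_j:|\mu(x)-N|<\eta\}|\le2\int_{N-\eta}^{N+\eta}\frac{dv}{\sqrt{2k|v-m_j|}}\lesssim\frac{\eta}{\sqrt{k(\eta+D)}} .$$
The rest of $J$ is a union of at most four intervals on which the derivative $a(N-\mu)$ of the phase is monotone and has modulus at least $a\eta$. By van der Corput's first derivative test they contribute $O(1/(a\eta))$. Choosing $\eta=k^{1/3}a^{-2/3}$ gives the first bound. Choosing $\eta=a^{-1/2}(kD)^{1/4}$, when $D>0$, gives the second. ∎

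### 3.2. Estimates on the contour

Fix $N\ge1$ and $B\ge\max(N,2)$. Put
$$y=1/B,\qquad \varphi(\theta)=\theta+N^{-1}\theta\cot\theta ,$$
so that $\varphi'=1-\mu/N$. Let $b\in[B/2,3B]$. Lemma 4 gives
$$iI(b/N,b)=\int_{\Gamma_y}\Big(\frac\theta{\sin\theta}\Big)^de^{-ib\varphi(\theta)}d\theta. \tag{7}$$

For $\theta=x+iy$ on the ray, write
$$\sigma=|\sin\theta|=(\sin^2x+\sinh^2y)^{1/2}\le\sqrt2,\qquad \Lambda=\frac{x}{N\sigma^2}\ge\frac x{2N}.$$
We have
$$\operatorname{Im}(\theta\cot\theta)=\frac{y\sin2x-x\sinh2y}{2\sigma^2}.$$
This is nonpositive for $x\ge0$ and at most $-xy/(2\sigma^2)$ for $x\ge1$. On $[0,iy]$ the function $\theta\cot\theta$ is real. Hence $B\operatorname{Im}\varphi\le1$ on all of $\Gamma_y$, and for $x\ge2$,
$$B\operatorname{Im}\varphi(\theta)\le1-\Lambda/2,\qquad |\theta/\sin\theta|\lesssim x/\sigma=N\Lambda\sigma. \tag{8}$$
So the integrand in (7) is $O(1)$ for $x\le2$ and $O(N^de^{-cx/N})$ for $x\ge2$.

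Let $P_j=\{x\in V_j:|\sin x|\ge y\}$. This is a compact interval, and $|V_j\setminus P_j|\lesssim1/B$. Consequently, the part of (7) outside $\bigcup_j(P_j+iy)$ is
$$O(1+N^{d+1}/B). \tag{9}$$

Let $x\in P_j$ and $\theta'=x+iy'$ with $0\le y'\le y$. Then $|\sin\theta'|\asymp\sigma$. The formulas for $\varphi$, $\mu$ and $\mu'$ therefore give
$$|\varphi(\theta')-j\pi|+|\varphi'(\theta')|\lesssim1+\Lambda,\qquad|\varphi''(\theta')|\lesssim\Lambda/\sigma. \tag{10}$$
Integrating in $y'$, we obtain
$$B|\varphi(\theta)-\varphi(x)|\lesssim1+\Lambda,\qquad B|\varphi'(\theta)-\varphi'(x)|\lesssim\Lambda/\sigma. \tag{11}$$

### 3.3. Summing the periods

With $\theta=x+iy$, define
$$F_j(b)=\int_{P_j}\Big(\frac\theta{\sin\theta}\Big)^de^{-ib(\varphi(\theta)-j\pi)}dx .$$
By (5), (7) and (9),
$$iK(b/N,b)=\sum_je^{-ij\pi b}F_j(b)+O(1+N^{d+1}/B). \tag{12}$$

For $k=0,1,2$ we have $|F_j^{(k)}(b)|=\big|\int_{P_j}W(x)e^{-ib\varphi(x)}dx\big|$, where
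$$W(x)=\Big(\frac\theta{\sin\theta}\Big)^d(\varphi(\theta)-j\pi)^k\,e^{-ib(\varphi(\theta)-\varphi(x))}.$$
The logarithmic derivative of $\theta/\sin\theta$ is $O(1/\sigma)$. Hence (8), (10) and (11) give
$$|W|+|W'|\lesssim N^d\sigma^{d-1}(1+\Lambda)^{d+3}e^{-\Lambda/4}\lesssim N^de^{-cj/N}\qquad\text{on }P_j .$$
Integrate by parts against a primitive of $e^{-ib\varphi(x)}$, and apply Lemma 5 with $a=b/N$. This yields
$$|F_j^{(k)}(b)|\lesssim A_j:=N^de^{-cj/N}\omega_j(B/N),\qquad k=0,1,2. \tag{13}$$

At most five indices satisfy $|N-j\pi|\le2\pi$. For these, $j+1\asymp N$, so $\omega_j(B/N)\lesssim B^{-1/3}$. For the others, $|N-m_j|\ge|N-j\pi|/2$. Comparison with an integral gives, for $\gamma=\frac14$ and $\gamma=\frac12$,
$$\sum_{|N-j\pi|>2\pi}e^{-cj/N}\big((j+1)|N-j\pi|\big)^{-\gamma}\lesssim N^{1-2\gamma}.$$
Therefore
$$\sum_jA_j\lesssim N^d\big(B^{-1/3}+NB^{-1/2}\big),\qquad\sum_jA_j^2\lesssim N^{2d}\big(B^{-2/3}+N/B\big). \tag{14}$$
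The first bound, together with (12) and (13), proves (ii).

For (iii), choose $0\le\chi\in C_c^\infty(1/2,3)$ with $\chi=1$ on $[1,2]$. Use (13), integrating by parts twice in $b$ when $j\ne l$:
$$\Big|\frac1B\int\chi(b/B)\,e^{-i(j-l)\pi b}F_j(b)\overline{F_l(b)}\,db\Big|\lesssim\frac{A_jA_l}{(1+|j-l|)^2}.$$
The sum of the right side over $j,l$ is $O(\sum_jA_j^2)$. Since $N^{d+1}/B\le N^{d+1/2}B^{-1/2}$, (12) and (14) prove (iii). ∎

## 4. Caustics: proof of Theorem 3(iv)

Let $\tan N=N$, with $N$ large, and let $B\ge N^2$. We keep the notation of §3.2 and put $\varphi_0=\varphi-N-1/N$. Since $\mu(N)=N$, (6) gives
$$\varphi_0(N)=\varphi_0'(N)=\varphi_0''(N)=0,\qquad\varphi_0'''(N)=-2(1+N^{-2}). \tag{15}$$
So $N$ is a degenerate critical point. We separate it from all other critical points by averaging in $b$.

Fix $0\le\psi\in C_c^\infty(1,2)$, not identically zero, and let $\Psi(z)=\int\psi(v)e^{-ivz}dv$. Integration by parts shows that
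$$|\Psi(z)|\lesssim(1+|z|)^{-2}e^{\operatorname{Im}z}\qquad(\operatorname{Im}z\le1).$$
By (7) and (9),
$$\begin{aligned}\mathcal M&:=i\int\psi(v)\,e^{iBv(N+1/N)}I(Bv/N,Bv)\,dv\\&=\sum_j\int_{P_j}\Big(\frac\theta{\sin\theta}\Big)^d\Psi(B\varphi_0(\theta))\,dx+O(1+N^{d+1}/B).\end{aligned}$$
By (8) and (11), the integrand on $P_j$ is bounded by a constant times
$$\frac{N^d(1+\Lambda)^{d+2}e^{-\Lambda/2}}{(1+B|\varphi_0(x)|)^{2}}\lesssim\frac{N^de^{-cj/N}}{(1+B|\varphi_0(x)|)^{2}}. \tag{16}$$

**The range $|x-N|\ge1$.** We claim that in this range, if $N\ge32$,
$$|\varphi_0(x)|\le1/4\quad\Longrightarrow\quad|\varphi_0'(x)|\ge1/32.$$
Put $u=N-x$ and $g=x\cot x=N(u+\varphi_0(x))+1$. Then $|g|\ge N|u|/2\ge2$ and $x\le2N|u|$. Therefore
$$\mu(x)-N=-u+\frac{g^2-g}{x}\ge-|u|+\frac{N|u|}{16}\ge\frac N{32},$$
which proves the claim.

Since $\mu$ is strictly convex on $P_j$, the function $\varphi_0$ has at most three intervals of monotonicity there. On the set where $|\varphi_0|\le1/4$, use $\varphi_0$ as the variable of integration. On the remaining set, $(1+B|\varphi_0|)^{-2}\lesssim B^{-2}$. We obtain
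$$\int_{P_j\cap\{|x-N|\ge1\}}(1+B|\varphi_0|)^{-2}dx\lesssim1/B.$$
By (16), this range contributes $O(N^{d+1}/B)$ to $\mathcal M$.

**The range $|x-N|\le1$.** As $N\to\infty$, the distance from $N$ to the odd multiples of $\pi/2$ tends to zero. So this range lies in a single $P_j$, and $\varphi^{(4)}$ is bounded on the disc $|\theta-N|\le5/4$, uniformly in $N$.

Substitute $x=N+B^{-1/3}u$. Let $N\to\infty$, with any choice of $B\ge N^2$. For fixed $u$, (15) gives
$$B\varphi_0(\theta)\to-\frac{u^3}3,\qquad\frac{\theta/\sin\theta}{N/\sin N}\to1 .$$
By (6), $\varphi_0'''\le-1/2$ on $[N-1,N+1]$, so $B|\varphi_0(x)|\ge|u|^3/12$. Thus (16) allows dominated convergence. This range contributes $(N/\sin N)^dB^{-1/3}(\gamma_0+o(1))$, where
$$\gamma_0=\int_{\mathbb R}\Psi(-u^3/3)\,du=2\pi\operatorname{Ai}(0)\int\psi(v)v^{-1/3}dv>0 .$$
Here we used that the improper integral $\int_{\mathbb R} e^{ivu^3/3}du=2\pi\operatorname{Ai}(0)v^{-1/3}$ converges uniformly for $v\in[1,2]$.

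Finally, $B\ge N^2$ implies $N^{d+1}/B\le N^{-1/3}\cdot N^dB^{-1/3}$. Hence $|\mathcal M|\ge cN^dB^{-1/3}-C$ for all large $N$. Together with (5), this proves (iv). ∎

## 5. Proof of Theorem 1

By (1) we may take $t=1$. The points of $\Sigma_1$ are central. So for $v\in\mathcal B(R)$ and $w\in\mathcal E_1$, the triangle inequality gives $\operatorname{dist}(v^{-1}w,\Sigma_1)\ge\varepsilon$. On $\mathcal E_1$ the solution is therefore the continuous function
$$U(1)f(w)=\int f(v)S_1(v^{-1}w)\,dv. \tag{17}$$
The parameters $a,b,\Delta$ of the point $v^{-1}w$ satisfy $\Delta\ge\max(a,\varepsilon^2/4)$. The analogue of (17) holds at every nonzero time on the set $\{|Y|>R\}$.

In (a) and (b) it suffices to bound the kernel in (17). That gives the case $p=\infty$, and Riesz–Thorin interpolation with conservation of the $L^2$ norm gives the other exponents.

**(a)** Here $\rho(v^{-1}w)\le2\kappa$, so $b\le\kappa^2$. Theorem 3(i) gives
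$$|K|\le C_d\,\kappa^{2d}\varepsilon^{-2d-2}=C_d\,\kappa^{Q-2}\varepsilon^{-Q}.$$
For optimality, let $\kappa$ be large, $\varepsilon$ small and $R<\varepsilon$. Choose $w=(Y,s)$ with $|Y|=2\varepsilon$ and $s=4(2\ell+d)\in[\kappa^2/4,\kappa^2/2]$. This is an interior point of $\mathcal E_1\cap\mathcal B(\kappa)$, and $|S_1(w)|\ge c_d\,\kappa^{2d}\varepsilon^{-2d-2}$ by Theorem 3(i). Now let $f$ run through an approximate identity in (17).

**(b)** Constants may now depend on $d,\kappa,\varepsilon,M$. We may assume that $\beta$ has its largest allowed value, so that
$$\frac\beta{\beta-1}=\max(3d,\,2d+2).$$
If $w=(Y,s)$ and $v^{-1}w=(Y',s')$, then
$$\big||Y'|-|Y|\big|\le\kappa,\qquad |s'|\le|s|+\kappa^2+2\kappa|Y|.$$
Hence $w\in\Omega_1(\beta,M)$ implies $b\lesssim(1+a)^\beta$.

If $a\le2$ or $b\le a$, then $1/\Delta$ and $b/\Delta$ are bounded, and Theorem 3(i) gives $|K|\lesssim1$. Otherwise put $N=b/a>1$. The inequality $b\lesssim a^\beta$ becomes $N^{\max(3d,2d+2)}\lesssim b$, and Theorem 3(ii) gives $|K|\lesssim1$.

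**(c)** By Minkowski's inequality it suffices to bound $\int_1^2|S_\nu(v^{-1}w)|^2d\nu$. Let $(A,B)$ be the parameters $(a,b)$ of $v^{-1}w$ at time $2$. Then $A\ge\varepsilon^2/8$, and as in (b), $B\lesssim(1+A)^{\beta_d}$. At time $\nu$ the parameters are $(2A/\nu,2B/\nu)$.

If $A\le2$ or $B\le A$, Theorem 3(i) suffices. Otherwise $N=B/A$ satisfies $N^{3d}\lesssim B$. Since $2d+1\le3d$, the right side of Theorem 3(iii) is then bounded.

**(d)** It suffices to prove the second assertion. Fix $\eta>0$. Let $N$ be a large root of $\tan N=N$, and put $B=\eta N^{3d}\ge N^2$. Choose $w_N$ with $|Y|^2=8B/N$ and $s=8B$. By (4) and Theorem 3(iv),
$$\int_1^2|S_\nu(w_N)|\,d\nu\ge c_d\,\eta^{-1/3}-C_d .$$
For the same reason there is $b\in[B,2B]$ such that a point $w_N'$ with $|Y|^2=4b/N$ and $s=4b$ satisfies
$$|S_1(w'_N)|\ge c_d\,\eta^{-1/3}-C_d.$$

Along both sequences, $|Y|\to\infty$ and $s\le C_\eta|Y|^{2\beta_d}$. So if $M(|Y|)\to\infty$, then for large $N$ these are interior points of the regions in (c) and (b) respectively. Letting $f$ run through an approximate identity shows that any admissible constant is at least $c_d\,\eta^{-1/3}-C_d$. Since $\eta$ is arbitrary, there is no such constant. ∎

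## 6. Step two: proof of Theorem 2(a)

We use the heat kernel formula of Gaveau and Cygan [G, C]. For $\zeta>0$, with a constant $c_G>0$,
$$h_\zeta(x,z)=\frac{c_G}{\zeta^{Q/2}}\int_{\mathfrak g_2^*}V(\tau)\exp\Big(\frac{i\tau(z)-\frac14\langle|J_\tau|\coth|J_\tau|\,x,x\rangle}{\zeta}\Big)d\tau, \tag{18}$$
where $V(\tau)=\det(|J_\tau|/\sinh|J_\tau|)^{1/2}$. For $u\ge0$ we have $e^{-u}\le u/\sinh u\le(1+2u)e^{-u}$. Hence
$$e^{-\|\tau\|}\le V(\tau)\le C(1+\|\tau\|)^{(\dim\mathfrak g_1)/2}e^{-\|\tau\|}. \tag{19}$$

For $\operatorname{Re}\zeta\ge0$, $\zeta\neq0$, the exponential in (18) has modulus at most $\exp(\|\tau\|\|z\|_*/|\zeta|)$. Fix $\gamma\in(0,1)$, and pair both sides of (18) with a test function supported in $\{\|z\|_*<\gamma\}$. Both pairings are holomorphic on the connected set $\{\operatorname{Re}\zeta>0,\ |\zeta|>\gamma\}$ and continuous at $\zeta=-i$. So on $\{\|z\|_*<1\}$ the kernel $S_1$ is the continuous function given by (18) with $\zeta=-i$.

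We have $\rho(x,z)\ge\kappa_*\|z\|_*^{1/2}$. So if $\kappa<\kappa_*$ and $\varepsilon$ is small, the set $\mathcal B(\varepsilon)^{-1}\mathcal B(\kappa)$ is relatively compact in $\{\|z\|_*<1\}$, and $S_1$ is bounded on it. Interpolation and (1) give $(\mathrm{LD}_\kappa)$.

Conversely, let $\kappa\ge\kappa_*$. Choose $z_0$ with $\|z_0\|_*=1$ and $\rho(0,z_0)=\kappa_*$. Then $(0,\gamma z_0)\in\mathcal B(\kappa)$ for $0<\gamma<1$. By (19) and Fatou's lemma,
$$\liminf_{\gamma\uparrow1}|S_1(0,\gamma z_0)|\ge c_G\int e^{-\|\tau\|-\tau(z_0)}d\tau .$$
Choose $\tau_0$ with $\|\tau_0\|=1=-\tau_0(z_0)$. The exponent vanishes on the ray $\mathbb R_+\tau_0$ and is at least $-2$ within distance $1$ of it. So the integral diverges, and $S_1$ is unbounded on $\mathcal B(\kappa)$. Testing on an approximate identity shows that $(\mathrm{LD}_\kappa)$ fails. ∎

## 7. Step at least three: proof of Theorem 2(b)

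The least energy at central frequency $\lambda$ scales like $|\lambda|^{2/r}$. For $r\ge3$ the gradient of this function tends to zero at infinity. We use this to build high-frequency states that do not escape, and then concentrate them near hyperplanes.

Two classical ideas enter. One is the IMS localization formula. The other, familiar from Hegerfeldt's theorem, is that the Fourier transform of a probability measure on a half-line cannot vanish on an interval.

**Step 0: reduction.** Suppose the estimate holds. By left invariance and (1), we may assume that $t>0$ and that $O$ is a gauge ball centred at the origin.

The operator $1_OU(t)1_O$ is its own transpose. So it is bounded from $L^p$ to $L^q$ and from $L^{q'}$ to $L^{p'}$. By interpolation it is bounded from $L^\alpha$ to $L^{\alpha'}$, where
$$\frac1\alpha=\frac12+\frac12\Big(\frac1p-\frac1q\Big),\qquad\text{so }1\le\alpha<2 .$$
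If $f$ is supported in $O$, then so is $f\circ\delta_\nu$ for $\nu\ge1$. By (1), for every $T\ge t$,
$$|\langle U(T)f,f\rangle|\le C_T\|f\|_\alpha^2,\qquad f\in C_c^\infty(O). \tag{20}$$

**Step 1: the least energy.** Write points in exponential coordinates as $(x,z)$, with $z\in\mathfrak g_r$ and $x\in\bar G=G/\exp\mathfrak g_r$. The group law has the form
$$(x,z)(x',z')=(xx',\,z+z'+\Pi(x,x')),$$
and the coefficients of the $X_j$ do not depend on $z$. Fix a Euclidean norm on $\mathfrak g_r^*$. For $\lambda\in\mathfrak g_r^*$ put
$$E(\lambda)=\inf\Big\{\int_{\bar G}\big|\nabla\big(\phi(x)e^{i\lambda(z)}\big)\big|^2dx:\ \phi\in C_c^\infty(\bar G),\ \|\phi\|_2=1\Big\},$$
and let $E_0=\inf_{|\lambda|=1}E(\lambda)$. Dilations give $E(\nu^r\lambda)=\nu^2E(\lambda)$, so $E(\lambda)\ge E_0|\lambda|^{2/r}$.

Let $\mathcal A=|D_z|^{2/r}$ be the Fourier multiplier $|\lambda|^{2/r}$ in the variable $z$. By Plancherel's theorem in $z$,
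$$\|\nabla f\|_2^2\ge\|(E_0\mathcal A)^{1/2}f\|_2^2$$
for $f\in C_c^\infty(G)$, and hence on the form domain of $\mathcal L$.

Central translations commute with $\mathcal L$, so $\mathcal L$ and $\mathcal A$ have a joint spectral resolution. In this calculus $H=\mathcal L-E_0\mathcal A$ is self-adjoint, and
$$H\ge0,\qquad U(T)=e^{iTH}e^{iTE_0\mathcal A}. \tag{21}$$

**Step 2: almost minimizers supported in $O$.** Fix a real function $\chi(x,z)=\chi_1(x)\chi_2(z)\in C_c^\infty(O)$ with $\|\chi_1\|_2=\|\chi_2\|_2=1$. By homogeneity, for each integer $n\ge1$ we can choose $\lambda_n$ with $|\lambda_n|=n^r$ and $F=\phi(x)e^{i\lambda_n(z)}$ with
$$\phi\in C_c^\infty(\bar G),\qquad\|\phi\|_2=1,\qquad\int_{\bar G}|\nabla F|^2dx\le E_0n^2+1.$$
For $h=(x_0,0)$ put $f^h(g)=\chi(g)F(hg)$. By left invariance,
$$|\nabla f^h(g)|^2=\chi(g)^2|\nabla F|^2(hg)+|\nabla\chi(g)|^2|F|^2(hg)+\tfrac12\nabla(\chi^2)(g)\cdot(\nabla|F|^2)(hg).$$
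Integrate over $x_0\in\bar G$, and then over $g\in G$. The last term contributes zero, because $\int_{\bar G}X_j|\phi|^2dx=0$. With $C_0=1+\|\nabla\chi\|_2^2$, we get
$$\int\|f^h\|_2^2\,dx_0=1,\qquad\int\|\nabla f^h\|_2^2\,dx_0\le E_0n^2+C_0 .$$
So some nonzero $f^h$ satisfies $\|\nabla f^h\|_2^2\le(E_0n^2+C_0)\|f^h\|_2^2$. Normalizing it, we obtain
$$f_n=\phi_n(x)\chi_2(z)e^{i\lambda_n(z)}\in C_c^\infty(O),\qquad\|\phi_n\|_2=1,\qquad\|\nabla f_n\|_2^2\le E_0n^2+C_0. \tag{22}$$

**Step 3: these states do not escape.** With the unitary Fourier transform,
$$\|(\mathcal A-n^2)f_n\|_2^2=\int\big||\lambda_n+\eta|^{2/r}-|\lambda_n|^{2/r}\big|^2\,|\hat\chi_2(\eta)|^2d\eta\longrightarrow0. \tag{23}$$
Indeed, since $2/r<1$, the difference tends to zero for each $\eta$ and is bounded in modulus by $|\eta|^{2/r}$. This is where $r\ge3$ is used.

By (22) and (23), $\langle Hf_n,f_n\rangle\le C_0+o(1)$. The spectral measures of $H$ in the states $f_n$ are thus probability measures on $[0,\infty)$ with bounded first moments. Along a subsequence they converge weakly to a probability measure $m$ on $[0,\infty)$. By (21) and (23), for every real $T$,
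$$e^{-iTE_0n^2}\langle U(T)f_n,f_n\rangle\longrightarrow\hat m(T):=\int e^{iT\xi}\,dm(\xi).$$

The function $\hat m$ is holomorphic in the upper half-plane, continuous on its closure, and equal to $1$ at $0$. By Schwarz reflection it cannot vanish on a real interval. Fix $T\ge t$ with $\hat m(T)\ne0$. Then
$$\lim_n|\langle U(T)f_n,f_n\rangle|=|\hat m(T)|>0. \tag{24}$$

**Step 4: small left translations act as modulations.** Pass to a further subsequence along which $n^{-r}\lambda_n\to\lambda_\infty$, where $|\lambda_\infty|=1$. Let $x_1$ denote the $\mathfrak g_1$-component of $g$. Since $[\mathfrak g_{r-1},\mathfrak g_1]=\mathfrak g_r$, there is $Z\in\mathfrak g_{r-1}$ such that the linear function
$$\ell(g)=\lambda_\infty([Z,x_1])$$
is not identically zero.

Fix an integer $k\ge1$ and put $\varepsilon_n=kn^{-r}$. We claim that
$$\big\|f_n(\exp(\varepsilon_nZ)\,\cdot)-e^{ik\ell}f_n\big\|_2\to0. \tag{25}$$
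Since $\operatorname{Ad}(g^{-1})Z=Z+[Z,x_1]$ and $[Z,x_1]$ is central,
$$\exp(\varepsilon_nZ)\,g=g\exp(\varepsilon_n[Z,x_1])\exp(\varepsilon_nZ).$$
So the left translate in (25) equals $\mathcal V_n\mathcal R_nf_n$, where $\mathcal R_n$ and $\mathcal V_n$ are the unitary operators
$$\mathcal R_nf(g)=f(g\exp(\varepsilon_nZ)),\qquad\mathcal V_nf(x,z)=f(x,z+\varepsilon_n[Z,x_1]).$$

By dilating a fixed horizontal path, we join the origin to $\exp(\varepsilon_nZ)$ by a horizontal path of length $C\varepsilon_n^{1/(r-1)}$. Integrating along it and using (22) gives
$$\|\mathcal R_nf_n-f_n\|_2\le C\varepsilon_n^{1/(r-1)}\|\nabla f_n\|_2=O(n^{-1/(r-1)}).$$
Moreover,
$$\mathcal V_nf_n=e^{ikn^{-r}\lambda_n([Z,x_1])}\,\phi_n(x)\,\chi_2(z+\varepsilon_n[Z,x_1])\,e^{i\lambda_n(z)},$$
and $x_1$ is bounded on $\operatorname{supp}\phi_n\subset\operatorname{supp}\chi_1$. Hence $\|\mathcal V_nf_n-e^{ik\ell}f_n\|_2\to0$. This proves (25).

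Left translations are unitary and commute with $U(T)$. So for each fixed $k$,
$$\langle U(T)(e^{ik\ell}f_n),e^{ik\ell}f_n\rangle=\langle U(T)f_n,f_n\rangle+o(1). \tag{26}$$

**Step 5: concentration.** For an integer $M\geq2$, let
$$\mathcal D_M(u)=M^{-1/2}\sum_{k=1}^Me^{iku}$$
on $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure $du$. Its $L^2$ norm is $1$ and its $L^1$ norm is $O(M^{-1/2}\log M)$. Since $\alpha<2$, it follows that $\|\mathcal D_M\|_{L^\alpha(\mathbb T)}\to0$ as $M\to\infty$.

Put $f_{n,u}=\mathcal D_M(\ell+u)f_n\in C_c^\infty(O)$. By orthogonality in $u$ and (26), for fixed $M$ and $n\to\infty$,
$$\int_{\mathbb T}\langle U(T)f_{n,u},f_{n,u}\rangle\,du=\frac1M\sum_{k=1}^M\langle U(T)(e^{ik\ell}f_n),e^{ik\ell}f_n\rangle=\langle U(T)f_n,f_n\rangle+o(1). \tag{27}$$
Hölder's inequality gives
$$\|f_{n,u}\|_\alpha^2\le\Big(\int_G|\mathcal D_M(\ell+u)|^\alpha|f_n|^2\Big)\Big(\int_O|\mathcal D_M(\ell+u)|^\alpha\Big)^{2/\alpha-1}.$$
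Since $O$ is bounded and $\ell$ is a nonzero linear function, the last integral is at most $C\|\mathcal D_M\|_{L^\alpha(\mathbb T)}^\alpha$. The mean in $u$ of the first integral equals $\|\mathcal D_M\|_{L^\alpha(\mathbb T)}^\alpha$. Thus
$$\int_{\mathbb T}\|f_{n,u}\|_\alpha^2\,du\le C\|\mathcal D_M\|^2_{L^\alpha(\mathbb T)},$$
with $C$ independent of $n$ and $M$.

Combining this with (20), (24) and (27), we obtain
$$0<|\hat m(T)|\le C\,C_T\|\mathcal D_M\|_{L^\alpha(\mathbb T)}^2\qquad\text{for every }M.$$
Letting $M\to\infty$ gives a contradiction. ∎
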